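\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\rFPA}{\mathbf{rFPA}}
\newcommand{\rFPM}{\mathbf{rFPM}}
\newcommand{\rtp}{\rho_{\mathrm{TP}}}
\numberwithin{equation}{section}

\title{Nash welfare of randomized first price auctions in fair division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to divide goods without money is to hand out artificial budgets and run a market. When the agents are strategic, the best known guarantee for such a market is due to Br\^anzei, Gkatzelis and Mehta: the Trading Post has a price of anarchy (PoA) of at most $2$ for the Nash social welfare. We determine the best guarantee that any mechanism can give at pure equilibria.

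Our main result is a market, built from randomized first price auctions, in which each agent submits one number per good. It always has an equilibrium. Its PoA is at most $1+\eps$ for homogeneous concave valuations, including additive ones, and at most $e^{1/e}+\eps\approx1.445$ for all concave valuations. Both bounds are optimal among mechanisms that output a division of the goods. Our second result is that the PoA of the Trading Post is exactly $\max_{c\ge1}(4c^2/(4c-1))^{1/c}\approx1.512$. Finally, we show that this constant also bounds the PoA of the Fisher market mechanism for additive valuations, where the previous bound was $2$.
\end{abstract}

\section{Introduction}
Shared resources, such as the capacity of a computing cluster, often have to be divided without payments. A common objective is the Nash social welfare (NSW), the weighted geometric mean of the agents' values. For homogeneous concave valuations it is maximized by the competitive equilibrium of a market in which each agent's budget is her weight \cite{EG59,Eis61}. However, that equilibrium assumes that agents take prices as given, and a strategic agent will instead try to move them.

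Br\^anzei, Gkatzelis and Mehta \cite{BGM22} asked how well the NSW can be implemented when agents are strategic, and studied two markets. The Fisher market mechanism computes a competitive equilibrium of the reported valuations. Its price of anarchy (PoA) is between $e^{1/e}$ and $2$ for additive valuations and grows linearly in the number of agents for Leontief valuations. The Trading Post \cite{SS77} splits each good in proportion to the money placed on it. Its PoA is at most $2$ for all concave valuations. To our knowledge, $2$ has remained the best bound for any mechanism with one bid per good, even for additive valuations. This leaves two questions. What is the PoA of these markets, and how much better can another market do?

\subsection{Our results}
We approach these questions with an idea from auto-bidding. Liaw, Mehta and Perlroth \cite{LMP23} introduced the randomized first price auction $\rFPA(\alpha)$ for two bidders. A winner pays her bid, and when the bids are within a factor $\alpha$ of each other, the winning probability is linear in the logarithm of their ratio. Their analysis bounds a bidder's value through small changes of her bid and then charges the loss to the total spend. We use both the auction and this style of analysis.

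We first show in Theorem~\ref{thm:lb} that no mechanism has a PoA below $e^{1/e}$ for concave valuations. The same bound holds for additive valuations if the mechanism always has a Pareto optimal equilibrium. In particular, a PoA of exactly $1$ is impossible.

Next, Theorem~\ref{thm:tp} shows that the PoA of the Trading Post is exactly $\rtp\approx1.512$, for additive and for concave valuations. Theorem~\ref{thm:fisher} gives the same upper bound for the Fisher market mechanism.

Our main result is Theorem~\ref{thm:main}. We sell each good by an $n$-bidder version of $\rFPA(\alpha)$ with $\alpha$ close to $1$, and we require each agent to buy a tiny share of every good. The resulting market has a PoA of at most $1+\eps$ for homogeneous valuations and $e^{1/e}+\eps$ for concave valuations. Thus, for additive valuations, giving up an arbitrarily small amount of Pareto efficiency lowers the best PoA from at least $e^{1/e}$ to nearly $1$.

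Table~\ref{tab} collects these bounds. They all concern pure equilibria. We do not bound the mixed equilibria of the new market, and the exact PoA of the Fisher market mechanism remains open.

\begin{table}[t]
\caption{Known and new bounds on the PoA. The lower bounds in the last two rows are for $n\to\infty$, except for ``$>1$'', which holds for every $n\ge2$.}\label{tab}
\centering
\begin{tabular}{lllll}
\toprule
Mechanism & Valuations & Previous \cite{BGM22} & New & Reference\\
\midrule
Fisher market & additive & $[e^{1/e},2]$ & $\le\rtp\approx1.512$ & Theorem~\ref{thm:fisher}\\
Trading Post & additive, concave & $\le2$ & $=\rtp$ & Theorem~\ref{thm:tp}\\
$\rFPM$ & homogeneous & & $\le1+\eps$ & Theorem~\ref{thm:main}\\
$\rFPM$ & concave & & $\le e^{1/e}+\eps$ & Theorem~\ref{thm:main}\\
Any & additive & & $>1$ & Theorem~\ref{thm:lb}\\
Any & concave & & $\ge e^{1/e}$ & Theorem~\ref{thm:lb}\\
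\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
Earlier work falls into three threads. The first, and the closest to ours, studies the efficiency of simple markets. Besides \cite{BGM22}, it includes the $4/3$ bound of Johari and Tsitsiklis \cite{JT04} for proportional allocation with real money; their worst case is the case $c=1$ of our function $r(c)$. Cole, Gkatzelis and Goel \cite{CGG13} give a truthful mechanism under which each agent gets a $1/e$ fraction of her value in the NSW optimum. Garg, Tao and V\'egh \cite{GTV25} show that competitive equilibria approximate the NSW within $e^{1/e}$ for concave valuations. The last step of our bound for concave valuations is their argument.

The second thread is implementation theory. Walrasian allocations can be implemented when agents announce both prices and quantities \cite{Hur79,Sch80,Dub82}. If outcomes must always be feasible, this fails when one agent consumes the whole supply of a good \cite{HMP95}. Our lower bounds are quantitative forms of this obstruction and of Maskin monotonicity \cite{Mas99}. Virtual implementation \cite{Mat88,AS91} avoids such obstructions by perturbing the outcome slightly, as we do. It already gives near-optimal equilibria in abstract games, in which each agent announces the entire profile of valuations and disagreements are settled by devices such as integer games. Our contribution is to reach the optimal ratios in a market with one bid per good, for every $n\ge2$.

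The third thread concerns randomized auctions. Mehta \cite{Meh22} showed that randomizing between close bids improves efficiency under auto-bidding, and \cite{LMP23} combined this with first price payments. Caragiannis, Fotakis and Skoulakis \cite{CFS26} interpolate between proportional allocation and the first price auction, and their PoA for welfare with real money tends to $1$. These papers do not consider the NSW.

\section{Preliminaries}
\textbf{Fair division basics.}
There are $n\ge2$ agents and $m$ divisible goods, each in unit supply. Agent $i$ has a weight $w_i>0$, and $\sum_iw_i=1$. Her valuation $v_i\colon\bR_+^m\to\bR_+$ is continuous, concave and non-decreasing, with $v_i(0)=0$ and $v_i(\one)>0$. We call such valuations \emph{concave}. They satisfy $v_i(z)\le\gamma\,v_i(z/\gamma)$ for all $\gamma\ge1$. A concave valuation is \emph{homogeneous} if $v_i(\tau z)=\tau v_i(z)$ for all $\tau\ge0$. Additive, Leontief, Cobb--Douglas and CES valuations are homogeneous.

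An allocation consists of bundles $x_i\in[0,1]^m$ with $\sum_ix_i\le\one$. Its Nash social welfare is $\NSW(x)=\prod_iv_i(x_i)^{w_i}$.

\medskip\noindent\textbf{Mechanism basics.}
A mechanism gives each agent a set of strategies and maps each strategy profile to an allocation, rather than to a lottery over allocations. It may depend on $n$, $m$ and the weights, but not on the valuations. An \emph{equilibrium} is a profile at which no agent can increase her value by changing her own strategy.

\begin{definition}[Price of anarchy]
The PoA of a mechanism for a class of valuations is the supremum of $\max_y\NSW(y)/\NSW(x)$ over all instances in the class and all equilibrium allocations $x$.
\end{definition}

\begin{definition}[Trading Post]
Agent $i$ submits $b_i\in\bR_+^m$ with $\sum_jb_{ij}\le w_i$. The price of good $j$ is $p_j=\sum_ib_{ij}$. Agent $i$ receives $x_{ij}=b_{ij}/p_j$, or $0$ if $p_j=0$.
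\end{definition}

\begin{definition}[Fisher market mechanism]
Agent $i$ reports a non-zero $u_i\in\bR_+^m$. The mechanism returns an allocation maximizing $\prod_i(u_i\cdot x_i)^{w_i}$, with any fixed tie-breaking rule. The price of good $j$ is $p_j=\max_iw_iu_{ij}/(u_i\cdot x_i)$.
\end{definition}

In both markets, $\sum_jp_j\le1$.

\section{Lower bounds on PoA for arbitrary mechanisms}
In this section the weights are equal. Let $\rho_n=\max_{1\le k<n}(n/k)^{k/n}$. Then $1<\rho_n\le e^{1/e}$, and $\rho_n\to e^{1/e}$ as $n\to\infty$.

\begin{theorem}\label{thm:lb}
Fix a mechanism for $n$ agents with equal weights.
\begin{enumerate}
\item If it has an equilibrium on every concave instance, then its PoA for concave valuations is at least $\rho_n$.
\item If it has a Pareto optimal equilibrium on every additive instance, then its PoA for additive valuations is at least $\rho_n$.
\end{enumerate}
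\end{theorem}

An allocation that maximizes the NSW is Pareto optimal. So the second part rules out a PoA of $1$ for any mechanism that always has an equilibrium. Its instance is modeled on the lower bound of \cite{BGM22} for the Fisher market.

\begin{proof}
Fix $1\le k<n$ and $\delta\in(0,1)$.

For the first part, take one good and $v_i(z)=z$ for all $i$. Fix an equilibrium and number the agents so that $x_1\le\dots\le x_n$. By the AM--GM inequality, $\prod_{i\le k}x_i\le n^{-k}$. Now change the valuation of each agent $i>k$ to $z^\delta$. She ranks outcomes as before, so the profile is still an equilibrium. Compare it with the allocation that gives $(1-\delta)/k$ to each of the first $k$ agents and $\delta/(n-k)$ to each of the others. The $n$-th power of the NSW ratio is at least
\[
\Big(\frac{(1-\delta)n}{k}\Big)^k\Big(\frac{\delta}{n-k}\Big)^{\delta(n-k)},
\]
which tends to $(n/k)^k$ as $\delta\to0$.

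For the second part, take goods $0,1,\dots,n$. Agent $i$ has value $1$ for good $0$, value $\delta$ for good $i$, and no other value. In a Pareto optimal equilibrium she holds all of good $i$. Number the agents in increasing order of their share of good $0$. For each $i>k$, raise agent $i$'s value for good $i$ to $1/\delta$. No deviation increases her old value or her share of good $i$, so the profile is still an equilibrium. Compare it with the allocation that gives good $i$ to agent $i$ and splits good $0$ evenly among the first $k$ agents. The $n$-th power of the NSW ratio is at least $(k/n+k\delta)^{-k}(1+\delta)^{-(n-k)}$, which again tends to $(n/k)^k$.
\end{proof}

\section{PoA of the Trading Post and the Fisher market}\label{sec:classical}
Define
\[
r(c)=\begin{cases}1&0\le c\le1/2,\\[2pt]\dfrac{4c^2}{4c-1}&c>1/2,\end{cases}
\qquad\text{and}\qquad\rtp=\max_{c>0}\,r(c)^{1/c}.
\]
The function $r$ is continuous, and $r(c)>1$ for $c>1/2$. Numerically, $\rtp\approx1.512$, attained near $c=2.09$.

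\begin{theorem}\label{thm:tp}
The PoA of the Trading Post is exactly $\rtp$, both for additive and for concave valuations.
\end{theorem}

\begin{theorem}\label{thm:fisher}
The PoA of the Fisher market mechanism for additive valuations is at most $\rtp$.
\end{theorem}

The lower bound in Theorem~\ref{thm:tp} is proved in Appendix~\ref{app:tplb}. Both upper bounds rest on the following inequality.

\begin{claim}\label{cl:ineq}
Let $c>1/2$ and $\gamma=r(c)$. For all $x\in[0,1)$ and $y\in[0,1]$,
\[
\frac{y/\gamma-x}{1-x}\le\frac yc-x.
\]
\end{claim}
\begin{proof}
Both sides are affine in $y$, and the case $y=0$ is clear. For $y=1$, we use $1/\gamma=1/c-1/(4c^2)$ to get $(1-x)(1/c-x)-(1/\gamma-x)=(x-\frac1{2c})^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:classical}
Consider an equilibrium of the Trading Post with concave valuations, or of the Fisher market mechanism with additive valuations. Let $p$ be its prices. For every agent $i$ and every $y\in[0,1]^m$,
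\[
v_i(y)\le r(p\cdot y/w_i)\,v_i(x_i).
\]
\end{lemma}
\begin{proof}
Write $x=x_i$. Fix $c>\max\{1/2,\,p\cdot y/w_i\}$ and let $\gamma=r(c)>1$. By continuity of $r$, it suffices to show that $v_i(y)\le\gamma v_i(x)$. Suppose not. For $\tau\in(0,1)$, let
\begin{equation}\label{eq:xtau}
x^\tau=(1-\tau)x+\tau y/\gamma.
\end{equation}
Every coordinate of $x^\tau$ is below $1$, and concavity gives $v_i(x^\tau)>v_i(x)$. We show that agent $i$ has a profitable deviation. We treat the Trading Post here and the Fisher market in Appendix~\ref{app:fisher}.

Let $o_j=p_j(1-x_j)$ be the total bid of the other agents on good $j$, and let $J=\{j:o_j>0\}$. A share $z<1$ of a good $j\in J$ costs $o_jz/(1-z)$. So the part of $x^\tau$ in $J$ costs
\[
S(\tau)=\sum_{j\in J}\frac{o_jx_j^\tau}{1-x_j^\tau},\qquad\text{where}\quad S(0)=\sum_{j\in J}p_jx_j\le w_i.
\]
If $S(0)=w_i$, then Claim~\ref{cl:ineq} gives
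\[
S'(0)=\sum_{j\in J}p_j\,\frac{y_j/\gamma-x_j}{1-x_j}\le\frac{p\cdot y}{c}-w_i<0.
\]
In either case, $S(\tau)<w_i$ for small $\tau>0$. Any positive bid wins all of a good outside $J$, so the remaining money buys those goods. Hence agent $i$ can obtain at least $x^\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:tp} and~\ref{thm:fisher}]
Let $y$ be any allocation and let $c_i=p\cdot y_i/w_i$. Then $\sum_iw_ic_i\le\sum_jp_j\le1$. Since $r(c)\le\rtp^{\,c}$ for all $c\ge0$, Lemma~\ref{lem:classical} gives
\[
\NSW(y)\le\NSW(x)\prod_i\rtp^{\,w_ic_i}\le\rtp\NSW(x).\qedhere
\]
\end{proof}

\section{Randomized first price market}\label{sec:rfpm}
We begin by extending the auction of \cite{LMP23} to $n$ bidders and a reserve price. Since the goods are divisible, we read a winning probability as a share.

\begin{definition}[Auction for one good]\label{def:auction}
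Fix $\alpha>1$ and a reserve $\Delta>0$. Given bids $b_1,\dots,b_n\ge\Delta$, the \emph{price} $q$ is the smallest number $q\ge\Delta$ such that
\[
\sum_k\big(\log_\alpha(b_k/q)\big)^+\le1.
\]
Bidder $k$ gets the share $x_k=(\log_\alpha(b_k/q))^+$ and pays $b_kx_k$.
\end{definition}

For $n=2$ and $q>\Delta$ this is $\rFPA(\alpha)$: bids within a factor $\alpha$ give $x_1=\frac12(1+\log_\alpha(b_1/b_2))$, and otherwise the higher bid takes everything.

\begin{definition}[$\rFPM(\alpha)$]
Let $\alpha\in(1,2)$ and $w_{\min}=\min_iw_i$, and set
\[
\Delta=\frac{\alpha-1}{m},\qquad\theta=\frac{(\alpha-1)\,w_{\min}}{\alpha^6mn}.
\]
Each agent $i$ submits a bid $b_{ij}\in[\Delta,\alpha^2]$ for each good $j$, and each good is sold as in Definition~\ref{def:auction}. Agent $i$ is \emph{compliant} if
\begin{itemize}
\item she stays within her budget: $\sum_jb_{ij}x_{ij}\le w_i$; and
\item she meets the minimum holding: $x_{ij}\ge\theta$ for every good $j$.
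\end{itemize}
A compliant agent receives $x_i$. Any other agent receives nothing, and her shares are discarded.
\end{definition}

\begin{theorem}\label{thm:main}
For all weights and all concave valuations, $\rFPM(\alpha)$ has an equilibrium. Its PoA is at most $\alpha^6$ for homogeneous valuations and at most $\alpha^6e^{1/e}$ for concave valuations. With equal weights, the latter bound improves to $\alpha^6\rho_n$.
\end{theorem}

As $\alpha\to1$, these bounds match Theorem~\ref{thm:lb} for every $n$.

\medskip\noindent\textbf{High-level proof overview.}
There are two sources of loss in the classical markets. The first is that an agent who buys more of a good drives up its price. In our auction a bid that is $\alpha$ times the highest rival bid wins outright, so the marginal cost of a share is never much above the price (Lemma~\ref{lem:cost}). The cost is also convex, which yields an equilibrium (Lemma~\ref{lem:exist}).

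The second source is that an agent who is alone in wanting a good gets it almost for free. She can then spend her budget on goods that matter far more to others. The minimum holding prevents this. Nobody owns all of a good in equilibrium, so every agent can move a little in any direction. By concavity, she then weakly prefers her bundle to any affordable one, even to one that exceeds the supply (Lemma~\ref{lem:taker}). Finally, the total spend bounds the sum of the prices.

The next two lemmata are proved in Appendix~\ref{app:rfpm}. The first plays the role of the two deviation lemmata for $\rFPA$ in \cite{LMP23}.

\begin{lemma}\label{lem:cost}
Fix an agent $i$, a good, and the other bids $b_{-i}\in[\Delta,\alpha^2]^{n-1}$ on that good. There is a function $\beta\colon[0,1]\to[\Delta,\infty)$, jointly continuous in its argument and $b_{-i}$, such that the following hold with $C(z)=z\beta(z)$.
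\begin{enumerate}
\item The bid $\beta(z)$ wins exactly the share $z$. Every bid that wins a share $z>0$ is at least $\beta(z)$.
\item Both $\beta$ and $C$ are convex and non-decreasing, and $\beta(\theta)<\alpha^2$.
\item Let $q$ be the price under $b_{-i}$ and any bid of agent $i$. Then $\beta\le\alpha^2q$, and $C$ is $\alpha^4q$-Lipschitz.
\end{enumerate}
\end{lemma}

When the agent is clear, we write $\beta_j$ and $C_j$ for these functions on good $j$.

\begin{lemma}\label{lem:exist}
$\rFPM(\alpha)$ has an equilibrium on every concave instance.
\end{lemma}

We now fix an equilibrium with shares $x$ and prices $q$.

\begin{lemma}\label{lem:spend}
Every agent is compliant and has positive value. Moreover, $q_j\le1$ for all $j$, and $\sum_jq_j\le\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cost}, agent $i$ may bid $\beta_j(\theta)$ on each good $j$. This wins $\theta\one$ and costs less than $m\theta\alpha^2<w_i$. So she can be compliant with value at least $\theta v_i(\one)>0$, and hence she is compliant in equilibrium.

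Let $R_j$ be the total payment for good $j$. Compliance gives $\sum_jR_j\le1$. If $q_j>\Delta$, then the shares of good $j$ sum to $1$ and every winner bids at least $q_j$, so $R_j\ge q_j$. Thus $q_j\le\max\{\Delta,R_j\}\le1$, and $\sum_jq_j\le m\Delta+1=\alpha$.
\end{proof}

\begin{lemma}\label{lem:taker}
If $z\in\bR_+^m$ satisfies $z\ge\theta\one$ and $\alpha^4\,q\cdot z\le w_i$, then $v_i(z)\le v_i(x_i)$.
\end{lemma}
\begin{proof}
Agent $i$ and at least one other agent are compliant, so $\theta\le x_{ij}\le1-\theta$ for all $j$. Hence, for small $\tau>0$, the bundle $x'=(1-\tau)x_i+\tau z$ lies in $[\theta,1]^m$. Agent $i$ wins $x'$ by bidding $\beta_j(x'_j)$ on each good $j$. These bids are allowed because $\beta_j\le\alpha^2q_j\le\alpha^2$. By the Lipschitz bound, and then by convexity and $C_j(0)=0$,
\[
C_j(x'_j)\le C_j\big((1-\tau)x_{ij}\big)+\tau\alpha^4q_jz_j\le(1-\tau)\,C_j(x_{ij})+\tau\alpha^4q_jz_j.
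\]
Also $C_j(x_{ij})\le b_{ij}x_{ij}$, by the first part of Lemma~\ref{lem:cost}. Summing over $j$, the deviation costs at most $(1-\tau)w_i+\tau w_i=w_i$, so it is compliant. Therefore
\[
v_i(x_i)\ge v_i(x')\ge(1-\tau)v_i(x_i)+\tau v_i(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Lemma~\ref{lem:exist}. Let $y$ be any allocation, and define
\[
z_i=y_i+\frac{\alpha-1}{n}\,\one,\qquad\gamma_i=\frac{\alpha^4\,q\cdot z_i}{w_i}>0.
\]
Since $\sum_iz_i\le\alpha\one$, Lemma~\ref{lem:spend} gives
\begin{equation}\label{eq:sum}
\sum_iw_i\gamma_i\le\alpha^5\sum_jq_j\le\alpha^6.
\end{equation}
In particular $\gamma_i\le\alpha^6/w_{\min}$, so $z_i/\gamma_i\ge\theta\one$. Also $\alpha^4q\cdot(z_i/\gamma_i)=w_i$. By Lemma~\ref{lem:taker}, $v_i(z_i/\gamma_i)\le v_i(x_i)$.

\smallskip\noindent\textbf{Case 1: homogeneous valuations.}
Here $v_i(y_i)\le v_i(z_i)\le\gamma_iv_i(x_i)$. By the weighted AM--GM inequality and \eqref{eq:sum},
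\begin{equation}\label{eq:pf}
\frac{\NSW(y)}{\NSW(x)}\le\sum_iw_i\frac{v_i(y_i)}{v_i(x_i)}\le\alpha^6.
\end{equation}

\noindent\textbf{Case 2: concave valuations.}
Using concavity if $\gamma_i\ge1$ and monotonicity otherwise, we get $v_i(y_i)\le\max\{1,\gamma_i\}\,v_i(x_i)$. Let $K=\{i:\gamma_i>\alpha^6\}$ and $W=\sum_{i\in K}w_i$. If $K$ is empty, the NSW ratio is at most $\alpha^6$. Otherwise, the weighted AM--GM inequality on $K$ and \eqref{eq:sum} give
\[
\frac{\NSW(y)}{\NSW(x)}\le\alpha^6\prod_{i\in K}\Big(\frac{\gamma_i}{\alpha^6}\Big)^{w_i}\le\alpha^6\,W^{-W}\le\alpha^6e^{1/e}.
\]
With equal weights, $W=|K|/n$, so $W^{-W}\le\rho_n$.
\end{proof}

\noindent\textbf{Comparison with truthful mechanisms.}
For additive valuations and many agents, no truthful mechanism can guarantee every agent substantially more than half of her value in the NSW optimum \cite{CGG13}. In contrast, as $\alpha\to1$, every equilibrium of $\rFPM(\alpha)$ gives every agent almost exactly that value.

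\begin{claim}
Let the valuations be homogeneous, let $y$ maximize the NSW, and let $x$ be an equilibrium allocation of $\rFPM(\alpha)$. Then $t_i=v_i(y_i)/v_i(x_i)$ satisfies $(t_i-1)^2/t_i\le(\alpha^6-1)/w_i$ for every $i$.
\end{claim}
\begin{proof}
By concavity and the optimality of $y$, we have $\sum_iw_i\ln(1-\tau+\tau/t_i)\le0$ for $\tau\in[0,1]$. Differentiating at $\tau=0$ gives $\sum_iw_i/t_i\le1$. Adding \eqref{eq:pf} gives $\sum_iw_i(t_i+1/t_i-2)\le\alpha^6-1$, and every term is non-negative.
\end{proof}

\appendix
\section{Missing proofs from Section~\ref{sec:classical}}
\subsection{The lower bound in Theorem~\ref{thm:tp}}\label{app:tplb}
Let $c^*$ attain $\rtp$. For $c\in[1/2,1]$ we have
\[
\frac{\ln r(c)}{c}\le\frac{r(c)-1}{c}=\frac{(2c-1)^2}{c(4c-1)}\le\frac13<\frac{\ln r(2)}{2},
\]
so $c^*>1$.

Take $n$ agents of equal weight and $n$ goods, and rescale money so that each budget is $1$. Fix $2\le k\le n-2$ and a small $\delta>0$. Consider the following bids.
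\begin{itemize}
\item Agent $i\le k$ bids $1/2$ on good $i$ and $1/(2(k-1))$ on each other good in $\{1,\dots,k\}$.
\item Agent $i>k$ bids $\delta$ on good $i$ and $\delta^3$ on the next good in the cyclic order on $\{k+1,\dots,n\}$. She spreads the rest of her budget evenly over goods $1,\dots,k$.
\end{itemize}
Every good receives at least two positive bids. Define additive valuations by $v_{ij}=p_j/(1-x_{ij})$ if $b_{ij}>0$, and $v_{ij}=0$ otherwise.

An agent's value is concave in her own bids. Its partial derivative in $b_{ij}$ is $v_{ij}(1-x_{ij})/p_j$, which is $1$ on the goods she bids on and $0$ elsewhere. She spends her whole budget, so the bids are an equilibrium. Her value there is $\sum_jb_{ij}/(1-x_{ij})$.

Compare this with the allocation that gives good $i$ to agent $i$, and let $\delta\to0$. For $i>k$, we have $v_{ii}=(\delta+\delta^3)^2/\delta^3\to\infty$ and $x_{ii}\to1$, while her value from the other goods stays bounded. So the ratio of her two values tends to $1$. The prices of goods $1,\dots,k$ tend to $c=n/k$, so the ratio for an agent $i\le k$ tends to
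\[
\frac{c}{1-\frac1{2c}}\Bigg/\left(\frac{1/2}{1-\frac1{2c}}+\frac{1/2}{1-\frac1{2c(k-1)}}\right).
\]
Now let $n\to\infty$ with $n/k\to c^*$. This expression tends to $c^*/(1-\frac1{4c^*})=r(c^*)$, so the NSW ratio tends to $r(c^*)^{1/c^*}=\rtp$.\qed

\subsection{Proof of Lemma~\ref{lem:classical} for the Fisher market}\label{app:fisher}
We use the following facts about additive reports $u_k$, budgets $w_k$ and positive supplies \cite{EG59}. The optimal reported utilities $U_k$ are unique. An allocation is optimal if and only if it is a market equilibrium: there are prices at which each agent $k$ spends exactly $w_k$, only on goods maximizing $u_{kj}/p_j$, every good of positive price is sold out, and nobody reports a positive value for a good of price zero. These prices are $p_j=\max_kw_ku_{kj}/U_k$.

Keep $x$, $y$, $c$, $\gamma$ and $x^\tau$ from \eqref{eq:xtau}. We have $\sum_jp_j=1$ and $p\cdot x=w_i$. Let $p^\tau$ be the equilibrium prices of the market formed by the agents $k\ne i$, with their reports and the supply $\one-x^\tau$.

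\smallskip\noindent\textbf{Step 1: $\sum_jp_j^\tau\le1$ for some $\tau\in(0,1)$.}
The other agents' current bundles are optimal for the supply $\one-x$. By Berge's theorem and uniqueness, their utilities in the new market converge to their current utilities $U_k$ as $\tau\to0$. Hence $p^\tau\to\bar p$, where $\bar p_j=\max_{k\ne i}w_ku_{kj}/U_k\le p_j$. If $\bar p\ne p$, then $\sum_j\bar p_j<1$ and we are done.

Suppose that $\bar p=p$. Then $p_j^\tau>0$ exactly when $p_j>0$. For each $\tau$, pick an equilibrium allocation and join each agent $k\ne i$ to the goods of positive price that she buys. Pass to a sequence $\tau\to0$ along which this graph is constant.

Consider a connected component $K$. Let $W_K>0$ be the total budget of its agents and $P_K$ the total price of its goods under $p$. Let $\bar x_K$ and $\bar y_K$ be the $p$-weighted averages of $x$ and $y$ over those goods. Two goods bought by the same agent have a price ratio that does not depend on $\tau$. So $p_j^\tau=\lambda_Kp_j$ on $K$, where $\lambda_K\to1$. The agents of $K$ pay for exactly the supply of its goods, which means that
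\[
\lambda_KP_K\big(1-\bar x_K-\tau(\bar y_K/\gamma-\bar x_K)\big)=W_K.
\]
In the limit, $P_K(1-\bar x_K)=W_K$, so $\bar x_K<1$. Solving for $\lambda_K$ and applying Claim~\ref{cl:ineq} gives
\[
\sum_jp_j^\tau=1+\tau\sum_KP_K\frac{\bar y_K/\gamma-\bar x_K}{1-\bar x_K}+O(\tau^2)\le1+\tau\Big(\frac{p\cdot y}{c}-w_i\Big)+O(\tau^2).
\]
The right side is below $1$ for small $\tau$.

\smallskip\noindent\textbf{Step 2: a profitable report.}
Fix such a $\tau$. Let $s=\sum_jp_j^\tau\in(0,1]$, $p'=p^\tau/s$ and $x'=\one-s(\one-x^\tau)\ge x^\tau$. Then $p'$ is the equilibrium price vector of the other agents for the supply $\one-x'$, and $p'\cdot x'=1-(1-w_i)=w_i$. So if agent $i$ reports $p'$, some optimal allocation gives her $x'$. Let $\Psi'$ be the value of $\prod_{k\ne i}(u_k\cdot x_k)^{w_k}$ in that allocation.

To handle ties, let her report $p'+\eta v_i$ for a small $\eta>0$. Let $\hat x$ be her resulting bundle and $\hat\Psi$ the corresponding product for the others. Optimality under the two reports gives
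\[
(p'\cdot\hat x)^{w_i}\hat\Psi\le w_i^{w_i}\Psi'
\qquad\text{and}\qquad
\big(p'\cdot\hat x+\eta v_i(\hat x)\big)^{w_i}\hat\Psi\ge\big(w_i+\eta v_i(x')\big)^{w_i}\Psi'.
\]
As $\eta\to0$, every limit point of the outcome is optimal for the report $p'$, so $p'\cdot\hat x\to w_i$. Dividing the second inequality by the first gives $v_i(\hat x)/(p'\cdot\hat x)\ge v_i(x')/w_i$. Therefore $\liminf_{\eta\to0}v_i(\hat x)\ge v_i(x')\ge v_i(x^\tau)>v_i(x)$, which contradicts equilibrium.\qed

\section{Missing proofs from Section~\ref{sec:rfpm}}\label{app:rfpm}
\subsection{Proof of Lemma~\ref{lem:cost}}
Write $\ell_k=\log_\alpha b_k$ and $\lambda_0=\log_\alpha\Delta<0$. For $z\in[0,1]$, define
\[
\Lambda(z)=\max\Big\{\lambda_0,\ \max_{\emptyset\ne S\subseteq[n]\setminus\{i\}}\frac{\sum_{k\in S}\ell_k-1+z}{|S|}\Big\},
\qquad\beta(z)=\alpha^{z+\Lambda(z)}.
\]
Both functions are jointly continuous in $z$ and $b_{-i}$. A sum of positive parts is the largest sum over a subset. So $\Lambda(z)$ is the least $\lambda\ge\lambda_0$ with $\sum_{k\ne i}(\ell_k-\lambda)^+\le1-z$.

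For the first part, suppose that agent $i$ bids $\beta(z)$. At the log-price $\Lambda(z)$, her share is $z$ and the other shares total at most $1-z$. At any log-price in $[\lambda_0,\Lambda(z))$, her share is at least $z$ and the other shares total more than $1-z$. So the log-price is $\Lambda(z)$, and she wins $z$. Conversely, suppose that a bid wins $z>0$ at the log-price $\lambda$. The other shares total at most $1-z$, so $\lambda\ge\Lambda(z)$. The bid is therefore $\alpha^{z+\lambda}\ge\beta(z)$.

For the second part, $\Lambda$ is a maximum of affine functions with slopes in $[0,1]$. Hence $\beta$ is convex and increasing, and so is $C(z)=z\beta(z)$. Since $\ell_k\le2$ and $\theta<1/n$,
\[
\theta+\Lambda(\theta)\le\max\Big\{\theta+\lambda_0,\ 2+\theta-\frac{1-\theta}{n-1}\Big\}<2.
\]

For the third part, no share exceeds $1$, so $b_k\le\alpha q$ for all $k$. Since $\Lambda(1)=\max_{k\ne i}\ell_k$, we get $\beta(z)\le\beta(1)\le\alpha^2q$. Away from the finitely many breakpoints of $\Lambda$,
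\[
C'(z)=\beta(z)\big(1+z(1+\Lambda'(z))\ln\alpha\big)\le\alpha^2q\,(1+2\ln\alpha)\le\alpha^4q.
\]
As $C$ is continuous and non-decreasing, it is $\alpha^4q$-Lipschitz.\qed

\subsection{Proof of Lemma~\ref{lem:exist}}
We follow Debreu's fixed point argument \cite{Deb52}, working with shares because the problem is convex in them. Given the other agents' bids $b_{-i}$, let
\[
X_i(b_{-i})=\Big\{z\in[\theta,1]^m:\ \beta_j(z_j)\le\alpha^2\text{ for all }j,\ \ \sum_jC_j(z_j)\le w_i\Big\}.
\]
By Lemma~\ref{lem:cost}, these constraints are convex in $z$ and jointly continuous in $(z,b_{-i})$. They hold strictly at $z=\theta\one$. So $X_i$ is a continuous correspondence with non-empty, compact, convex values. Let $D_i(b_{-i})$ be the set of maximizers of $v_i$ on $X_i(b_{-i})$. It is non-empty, compact and convex, and it is upper hemicontinuous by Berge's theorem.

On $[\Delta,\alpha^2]^{nm}\times[\theta,1]^{nm}$, map $(b,x)$ to the set of all $(b',x')$ with
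\[
b'_{ij}=\min\{\alpha^2,\beta_j(x_{ij})\}\qquad\text{and}\qquad x'_i\in D_i(b_{-i}),
\]
where $\beta_j$ is agent $i$'s function under $b_{-i}$. Kakutani's theorem gives a fixed point $(b,x)$. Since $x_i\in X_i(b_{-i})$, we have $b_{ij}=\beta_j(x_{ij})$. So agent $i$ wins exactly $x_i$ and is compliant.

By the first part of Lemma~\ref{lem:cost}, any compliant deviation wins a bundle in $X_i(b_{-i})$, and such a bundle is worth at most $v_i(x_i)$. Any other deviation is worth $0$. Hence $b$ is an equilibrium.\qed

\end{document}
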